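# Sum-of-Radii Clustering under Mergeable Constraints in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of partitioning points of a metric space into at most $k$ clusters of minimum total radius when every cluster has to satisfy a side constraint. The constraint is *mergeable* if the union of two disjoint valid clusters is valid. Examples are proportional representation of any number of groups, $\ell$-diversity, and lower bounds on cluster sizes. The known constant-factor approximations for this class in general metrics take time exponential in $k$. For fairness constraints, polynomial time had been achieved in two special cases, with ratios $144+\varepsilon$ and $180+\varepsilon$ (Bagheri Nezhad, Bandyapadhyay and Chen [ESA'25]).

Our main result is a deterministic polynomial-time $(3+\varepsilon)$-approximation for every mergeable constraint. It violates neither the constraint nor the bound $k$, and it needs only a membership test for valid clusters. The same algorithm gives ratio $4+\varepsilon$ for the sum of diameters. We also answer the open question of whether a matroid constraint on the centers admits a polynomial-time constant-factor approximation. Unless $\mathsf P=\mathsf{NP}$ it does not, and the optimal ratio is $\Theta(\log k)$.

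Like Herold, Kipouridis and Spoerhase, we let a primal-dual algorithm select the per-cluster parameters that are too numerous to guess. We apply it to a relaxation in which balls must cross invalid sets. The balls we select may cost much more than the dual solution, but we show that each resulting cluster has radius at most three times its share of the dual.

## 1 Introduction

Many applications of clustering restrict what a single cluster may look like. A cluster may have to reflect the demographic composition of the data, or be large enough to keep its members anonymous. We model such a requirement by a family $\mathcal V$ of *valid* subsets of the point set $P$. The family is *mergeable* if $S\cup S'\in\mathcal V$ for all disjoint $S,S'\in\mathcal V$. We want to partition $P$ into at most $k$ valid clusters so that the sum of their radii is minimum. We call this problem *Mergeable Min-Sum of Radii* (see Definition 2.2).

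The model captures the standard notions of group fairness. In *representational fairness* [5, 6] there are possibly overlapping groups $P_1,\dots,P_h\subseteq P$, and a cluster $C$ is valid if $l_i|C|\le|C\cap P_i|\le u_i|C|$ for all $i$. Special cases are a bounded ratio between two groups [11], equal representation of all groups, and $\ell$-diversity. Minimum cluster sizes and must-link constraints are mergeable as well, and so is any conjunction of mergeable constraints.

**State of the Art.** Without constraints, the best published polynomial-time ratio is $3+\varepsilon$ [7]. For mergeable constraints, a series of papers has reduced the ratio from $6+\varepsilon$ to $2+\varepsilon$ [8, 4, 16, 19], but all of these algorithms take time exponential in $k$. Bagheri Nezhad, Bandyapadhyay and Chen [3] obtain polynomial time for two groups with an integer ratio bound, and for equal representation. To our knowledge, no polynomial-time constant-factor approximation was known for representational fairness, even with two groups. The same question for a matroid constraint on the centers is stated as open in [3]. Section 1.3 gives more background.

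### 1.1 Our Results

Our first result removes the exponential dependence on $k$ for the whole class of mergeable constraints. Throughout, $n$ is the total number of points and facilities, and a membership test for $\mathcal V$ counts as one step.

**Theorem 1.1.** *For every $\varepsilon\in(0,1]$, Mergeable Min-Sum of Radii has a deterministic $(3+\varepsilon)$-approximation with running time $n^{O(1/\varepsilon)}$. This remains true if, in addition, each center has its own lower bound on the size of its cluster.*

The algorithm also bounds the diameters of its clusters.

**Theorem 1.2.** *For every $\varepsilon\in(0,1]$, Mergeable Min-Sum of Diameters has a deterministic $(4+\varepsilon)$-approximation with running time $n^{O(1/\varepsilon)}$.*

For diameters, a ratio below $2$ is NP-hard to achieve even without constraints [13]. We do not claim that the constants $3$ and $4$ are optimal.

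Our last result concerns constraints on the set of centers. Here we determine the approximability up to a constant factor.

**Theorem 1.3.** *Matroid Min-Sum of Radii has a polynomial-time $O(\log k)$-approximation, where $k$ is the rank, even with an additional mergeable constraint. There is a constant $c>0$ such that achieving ratio $c\ln n$, and hence $c\ln k$, is NP-hard, even for partition matroids and no further constraint.*

**Table 1.** Approximation ratios in general metrics. The objective is the sum of radii except in the fifth row.

| Constraint | FPT in $k$ | Polynomial time, previous | Polynomial time, here |
|---|---|---|---|
| Two groups, integer ratio bound | $2+\varepsilon$ [16, 19] | $144+\varepsilon$ [3] | $\mathbf{3+\varepsilon}$ |
| Equal representation | $2+\varepsilon$ [16, 19] | $180+\varepsilon$ [3] | $\mathbf{3+\varepsilon}$ |
| Representational fairness, or any mergeable constraint | $2+\varepsilon$ [19] | no constant known | $\mathbf{3+\varepsilon}$ |
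| Center-dependent lower bounds | – | $3.5+\varepsilon$ [7] | $\mathbf{3+\varepsilon}$ |
| Any mergeable constraint, sum of diameters | $1+\varepsilon$ [19] | no constant known | $\mathbf{4+\varepsilon}$ |
| Matroid on the centers | $3+\varepsilon$ [10] | no constant known | $\mathbf{\Theta(\log k)}$ |

### 1.2 Our Techniques

A main source of exponential running time in earlier work is the guessing of one radius per cluster. Herold, Kipouridis and Spoerhase [20] meet the same obstacle for top-$\ell$ cluster costs, where every cluster has its own unknown threshold. They turn the thresholds into radii of balls and let a dual ascent choose among all center-radius pairs, extending the approach of Charikar and Panigrahy [9]. Only the $O(1/\varepsilon)$ largest balls are guessed. These balls are not deleted, as they are in [9], but stay in the relaxation at price zero.

Our dual ascent also chooses among center-radius pairs, and we adopt the treatment of the guessed balls from [20]. The latter is essential here, because a point inside a guessed ball may be needed to make another cluster valid. The later steps of [20] do not carry over: discarding overlapping balls and enlarging the others preserves coverage, but not validity.

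We therefore use balls to *merge* sets of points. Every invalid set must be crossed by an optimal ball, which gives cut constraints in the style of Goemans and Williamson [18]. We express the bound $k$ by partition constraints, whose dual variables are raised as in Kruskal's algorithm. The algorithm starts from singletons and merges the parts that a ball meets once that ball is tight. It needs no binary search and no bi-point rounding.

The main difficulty is the cost analysis. One dual variable may contribute to many selected balls, so the dual cannot pay for all of them. We show instead that *the distance between two sets is bounded by the dual weight that they avoid*. This statement survives merging, and it bounds every diameter. To obtain the factor $3$ for radii, we prove that a center can be moved towards any prescribed set at a controlled loss in all other directions.

The closest precedent for this analysis is the work of Buchem, Ettmayr, Rosado and Wiese [7] on the problem without fairness constraints. They raise the Lagrange multiplier as a dual variable and cover each component of almost tight balls by one ball, also at factor $3$. Their dual variables belong to single points. Ours belong to nested sets, and the factor must not grow with the depth of the nesting.

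### 1.3 Previous and Related Work

**Sum of Radii and Diameters.** The first constant-factor approximation [9] was improved in [15] and then to $3+\varepsilon$ in [7]. The latter implies ratio $6+\varepsilon$ for diameters. The sum of radii has a quasi-polynomial approximation scheme [17], and both objectives have FPT approximation schemes [19]. Center-dependent lower bounds are treated in [1, 7]. Those papers also allow outliers, which we do not.

**Mergeable Constraints.** The notion goes back to Arutyunova and Schmidt [2]. Drexler et al. [14] give an FPT approximation scheme in Euclidean space. In general metrics, the FPT ratios are $6+\varepsilon$ [8], $4+\varepsilon$ [4], $8/3+\varepsilon$ [16] and $2+\varepsilon$ [19]. Gadekar [16] also obtains $2+\varepsilon$ given an assignment subroutine. We use the cluster-by-cluster definition of [3, 19]. A wider definition asks only that feasible *clusterings* stay feasible under merging. Remark 4.3 shows that Theorem 1.1 cannot be extended to it.

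**Matroid and Capacity Constraints.** FPT constant-factor approximations for matroid constraints are given in [21, 10]. Capacities [21] are not mergeable, and our results do not apply to them.

**Constrained Forests.** The invalid sets of a mergeable constraint form what is called a disjointness-compliable family in network design. Nutov and Vaknin [22] and Zhao and Xiao [25] cover such families by edge sets of small total length. Their guarantees rely on a subroutine for a local subproblem, such as Quota Tree. For radii and diameters, a membership test turns out to suffice.

### 1.4 Motivating Example

Take two sites at distance $1$. The first holds $s+1$ red and $s$ blue points, and the second holds $s$ red and $s+1$ blue points. Let $k=3$, and call a cluster valid if it has equally many red and blue points. Some cluster must contain points of both sites, so the optimum is $1$.

Consider the usual relaxation, which opens balls fractionally, assigns points to open balls, and requires the load of each ball to be balanced. It can open a ball of radius zero at each site and a ball of radius $1$ to the extent $1/(s+1)$. The large ball takes this fraction of every red point of the first site and of every blue point of the second. All three loads are then balanced, and the cost is $1/(s+1)$. With many distant copies of the instance, guessing a constant number of balls does not close the gap.

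The relaxation overlooks that the first site is an invalid set, which a whole ball has to cross. Our relaxation is built from inequalities of this kind.

## 2 Preliminaries

**Definition 2.1 (mergeable).** A family $\mathcal V\subseteq 2^P$ is *mergeable* if it is closed under unions of disjoint members. Its members are *valid*, and all other subsets of $P$ are *invalid*.

**Definition 2.2 (Mergeable Min-Sum of Radii).** An instance $(P,F,\delta,k,\mathcal V)$ consists of points $P$, facilities $F$, a metric $\delta$ on $P\cup F$, an integer $k\ge1$, and a mergeable family $\mathcal V$ given by a membership test. A solution is a partition $\mathcal C$ of $P$ into at most $k$ nonempty valid sets. Its cost is
$$\sum_{C\in\mathcal C}\operatorname{rad}(C),\qquad\text{where }\operatorname{rad}(C)=\min_{x\in F}\max_{p\in C}\delta(x,p).$$
We write $\mathrm{OPT}$ for the minimum cost. *Mergeable Min-Sum of Diameters* uses $\operatorname{diam}(C)=\max_{p,q\in C}\delta(p,q)$ in place of $\operatorname{rad}(C)$.

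Distinct points may be at distance zero. An instance is feasible exactly if $P\in\mathcal V$, which we assume. Two clusters with the same center can be merged without increasing the sum of radii, so centers may be taken to be distinct.

A *ball* $B$ is a pair $(x_B,r_B)$ with $x_B\in F$ and $r_B\in\{\delta(x_B,p):p\in P\}$. We also write $B$ for the nonempty set $\{p\in P:\delta(x_B,p)\le r_B\}$. The total radius of a set $T$ of balls is $r(T)$.

A set $A$ *meets* $S$ if $A\cap S\ne\emptyset$, and *misses* $S$ otherwise. It *crosses* $S$ if it meets both $S$ and $P\setminus S$. For a partition $\mathcal P$ of $P$, let $\deg_{\mathcal P}(A)$ be the number of parts that $A$ meets. Distances to sets and between sets are minimum distances.

**Observation 2.3.** *We may assume that no singleton is valid.*

*Proof.* Replace every point by two copies at distance zero. Call a set valid if it consists of both copies of each point of a member of $\mathcal V$. The new family is mergeable, and solutions correspond to each other with the same radii and diameters. ∎

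## 3 Mergeable Min-Sum of Radii and Diameters

In this section we prove Theorems 1.1 and 1.2. Section 3.1 fixes the largest balls, Section 3.2 gives the relaxation, and Section 3.3 gives the algorithm. Section 3.4 distributes the dual value among the clusters and bounds each cluster by its share. Section 3.5 adds center-dependent lower bounds and completes the proofs.

Fix an optimal solution with distinct centers. Let $\mathcal B^*$ contain, for each of its clusters, the ball with the center and radius of that cluster. Then $|\mathcal B^*|\le k$ and $r(\mathcal B^*)=\mathrm{OPT}$.

### 3.1 Fixing the Largest Balls

Let $t=\lceil4/\varepsilon\rceil$. We try every set $T$ of at most $t$ balls. If $|T|=t$, the set $\mathcal B_T$ of *candidates* consists of all balls of radius at most $\min_{B\in T}r_B$. If $|T|<t$, we set $\mathcal B_T=\emptyset$. The guess $T$ is *correct* if it consists of the $\min\{t,|\mathcal B^*|\}$ largest balls of $\mathcal B^*$.

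**Lemma 3.1.** *If $T$ is correct, then $\mathcal B^*\setminus T\subseteq\mathcal B_T$, and every candidate has radius at most $\mathrm{OPT}/t$.*

*Proof.* If $|T|<t$, then $T=\mathcal B^*$ and there are no candidates. Otherwise no ball of $\mathcal B^*\setminus T$ is larger than the smallest ball of $T$, whose radius is at most $r(T)/t\le\mathrm{OPT}/t$. ∎

### 3.2 LP Relaxation

Call a nonempty set $S\subseteq P$ *closed* if no ball of $T$ crosses it. In the two programs below, $S$ ranges over the closed invalid sets, and $\mathcal P$ ranges over the partitions of $P$ into closed sets. The guessed balls are free.

$$
\begin{aligned}
\min\ &\sum_{B\in\mathcal B_T}r_By_B\\
\text{s.t. }&\sum_{B\in\mathcal B_T:\ B\text{ crosses }S}y_B\ge1&&\forall S,\\
&\sum_{B\in\mathcal B_T}(\deg_{\mathcal P}(B)-1)\,y_B\ge|\mathcal P|-k&&\forall\mathcal P,\\
&y\ge0.
\end{aligned}\tag{LP}
$$

**Lemma 3.2.** *If $T$ is correct, the indicator vector of $\mathcal B^*\setminus T$ is feasible for (LP) and has value $\mathrm{OPT}-r(T)$.*

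*Proof.* If no ball of $\mathcal B^*$ crosses a nonempty set $S$, then no optimal cluster crosses it. In that case $S$ is a disjoint union of optimal clusters and hence valid. So every closed invalid set is crossed by a ball of $\mathcal B^*$, and this ball is not in $T$.

Every part of $\mathcal P$ is met by a ball of $\mathcal B^*$. Therefore $\sum_{B\in\mathcal B^*}(\deg_{\mathcal P}(B)-1)\ge|\mathcal P|-k$. The balls of $T$ contribute zero to this sum because the parts are closed. ∎

The dual program is

$$
\begin{aligned}
\max\ &D=\sum_S\alpha_S+\sum_{\mathcal P}(|\mathcal P|-k)\,\beta_{\mathcal P}\\
\text{s.t. }&\sum_{S:\ B\text{ crosses }S}\alpha_S+\sum_{\mathcal P}(\deg_{\mathcal P}(B)-1)\,\beta_{\mathcal P}\le r_B&&\forall B\in\mathcal B_T,\\
&\alpha,\beta\ge0.
\end{aligned}
$$

A candidate is *tight* if its dual constraint holds with equality.

### 3.3 The Primal-Dual Algorithm

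**Algorithm 1** (for a guess $T$). Let $\mathcal P$ be the partition into singletons, and let all dual variables be zero.

1. For each $B\in T$ in turn: if $B$ meets at least two parts, merge all parts that it meets.
2. While some part $S$ is invalid: raise $\alpha_S$ until a candidate $B$ crossing $S$ is tight. Merge all parts that $B$ meets.
3. While $|\mathcal P|>k$: raise $\beta_{\mathcal P}$ until a candidate $B$ with $\deg_{\mathcal P}(B)\ge2$ is tight. Merge any $\min\{\deg_{\mathcal P}(B),\,|\mathcal P|-k+1\}$ of the parts that $B$ meets.

Return the final partition $\mathcal C$. A raise may be by zero. If no candidate crosses $S$ in Phase 2, or none meets two parts in Phase 3, discard the guess.

A merge in Phase 3 is *truncated* if it leaves out a part that $B$ meets. A truncated merge results in exactly $k$ parts, so only the last merge can be truncated.

**Lemma 3.3.** *Algorithm 1 runs in polynomial time, and every partition it returns is a solution. If $T$ is correct, the guess is not discarded and $D\le\mathrm{OPT}-r(T)$.*

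*Proof.* Every raise is followed by a merge, so there are fewer than $|P|$ raises. The amount of a raise is the slack of some candidate divided by an integer of size at most $|P|$. Hence all numbers have polynomial length. All parts are valid after Phase 2, and they stay valid in Phase 3 by mergeability.

All parts are closed from the end of Phase 1 on, so the raised variables belong to the dual program. A raise affects only the candidates named in its stopping condition, so the dual stays feasible. For correct $T$, Lemma 3.2 shows that the required candidates exist, and weak duality gives the bound on $D$. ∎

### 3.4 Analysis

From now on $T$ is correct, and $\alpha,\beta$ denote the final dual values.

#### 3.4.1 Distributing the Dual Value

A *node* is a set that is a part at some time during the run. The nodes form a laminar family. Each non-singleton node $K$ is created from at least two *children* by a ball $B_K$ that meets all of them.

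The merges of Phase 1 and the truncated merge are *irregular*, and all other merges are *regular*. Put $e_K=r_{B_K}$ if $K$ is created by an irregular merge, and $e_K=0$ for all other nodes. Below, $S$ ranges over nodes and $\mathcal P$ over the partitions that occur in the run. Variables that were never raised are zero. Define
$$z_S=\alpha_S+\sum_{\mathcal P\ni S}\beta_{\mathcal P},\qquad E(K)=\sum_{S\subseteq K}e_S.$$
The *share* of a node $K$ is
$$Y(K)=\sum_{S\subsetneq K}\alpha_S+\sum_{\mathcal P}(\deg_{\mathcal P}(K)-1)\,\beta_{\mathcal P}+E(K).$$

**Lemma 3.4.** $\sum_{K\in\mathcal C}Y(K)\le(1+1/t)\,\mathrm{OPT}$.

*Proof.* Every partition $\mathcal P$ of the run refines $\mathcal C$, so $\sum_{K\in\mathcal C}(\deg_{\mathcal P}(K)-1)=|\mathcal P|-|\mathcal C|$. If some $\beta_{\mathcal P}$ is positive, then Phase 3 performed a merge and $|\mathcal C|=k$. Hence the first two terms of $Y(K)$ sum to at most $D$. By Lemma 3.1, the last terms sum to at most $r(T)+\mathrm{OPT}/t$. Now apply Lemma 3.3. ∎

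For $A\subseteq P$, the weight inside $K$ that $A$ *avoids* is
$$g_K(A)=\sum_{S\subseteq K\setminus A}z_S+E(K).$$
Let $Z(K)=g_K(\emptyset)$. Then $0\le g_K(A)\le Z(K)$, and $g_K(A)=Z(K)$ if $A$ misses $K$. If $K$ is a singleton that $A$ meets, then $g_K(A)=0$.

For a non-singleton node $K$ with children $K_1,\dots,K_s$, we use the abbreviations
$$B=B_K,\qquad x=x_B,\qquad r=r_B,$$
$$g_i=g_{K_i},\qquad b_i=g_i(B),\qquad Z_i=Z(K_i),\qquad N_i=e_K+\sum_{j\ne i}Z_j.$$
Every node strictly inside $K$ lies in exactly one child. So for each $A$ that meets $K$,
$$g_K(A)=e_K+\sum_ig_i(A).\tag{1}$$

**Lemma 3.5.** *Let $K$ be a non-singleton node. For every child $K_i$ and every set $A$ that meets $K$:*

- *(a) $g_K(A)\le Y(K)$;*
- *(b) $r+\sum_jb_j\le Y(K)$;*
- *(c) $Y(K_i)+N_i\le Y(K)$;*
- *(d) $Y(K)\le e_K+\sum_jZ_j=Z_i+N_i\le Z(K)$.*

*Proof.* For each partition $\mathcal P$ of the run, either $K$ is a union of parts or $K$ lies inside one part. In both cases, exactly $\deg_{\mathcal P}(K)-\deg_{\mathcal P}(A\cap K)$ parts lie in $K\setminus A$. Therefore
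$$Y(K)-g_K(A)=\sum_{S\subsetneq K:\ A\text{ meets }S}\alpha_S+\sum_{\mathcal P}(\deg_{\mathcal P}(A\cap K)-1)\,\beta_{\mathcal P}.\tag{2}$$
The right-hand side is nonnegative, which proves (a).

For (b), suppose first that the merge creating $K$ is irregular. Then $e_K=r$, and (1) and (a) give $r+\sum_jb_j=g_K(B)\le Y(K)$. Now suppose that it is regular. Then $B\subseteq K$, and $B$ was tight at the time of the merge. Every node that existed before this merge and is crossed by $B$ lies in a child of $K$. So for $A=B$ the right-hand side of (2) is at least $r$. Since $g_K(B)=\sum_jb_j$, this proves (b).

For (c), take $A=K_i$. Then $g_K(A)=E(K_i)+N_i$, and the right-hand side of (2) equals $\alpha_{K_i}+Y(K_i)-E(K_i)$. Thus $Y(K)=Y(K_i)+N_i+\alpha_{K_i}$.

For (d), a partition with $\deg_{\mathcal P}(K)\ge2$ has $\deg_{\mathcal P}(K)$ parts strictly inside $K$. Hence
$$Y(K)\le\sum_{S\subsetneq K}z_S+E(K)=e_K+\sum_jZ_j=Z(K)-z_K.\qquad∎$$

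#### 3.4.2 Bounding the Diameters

**Lemma 3.6.** *If $A,A'\subseteq P$ both meet a node $K$, then $\delta(A,A')\le2g_K(A)+2g_K(A')$.*

*Proof.* We use induction on $|K|$. If $K$ is a singleton, the distance is zero. If some child meets both sets, the claim follows from the induction hypothesis and (1).

Otherwise let $A$ meet $K_i$ and let $A'$ meet $K_j$, where $i\ne j$. The ball $B$ meets every child, so the induction hypothesis gives
$$\delta(x,A)\le r+\delta(B,A)\le r+2b_i+2g_i(A).\tag{3}$$
The same bound holds for $A'$ and $j$. Adding the two bounds and using Lemma 3.5(b) and (d), we get
$$\delta(A,A')\le2\Big(e_K+\sum_lZ_l+g_i(A)+g_j(A')\Big).$$
Every child is missed by $A$ or by $A'$. In particular, $A'$ misses $K_i$ and $A$ misses $K_j$. By (1), the term in parentheses is therefore at most $g_K(A)+g_K(A')$. ∎

With the lemma proved, (3) holds whenever $A$ meets the child $K_i$. Applying the lemma to two single points and using Lemma 3.5(a) gives the following bound.

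**Corollary 3.7.** *Every non-singleton node satisfies $\operatorname{diam}(K)\le4Y(K)$.*

#### 3.4.3 Bounding the Radii

A good center for a node depends on where later merges attach to it. We therefore prove a stronger statement, in which the center may be pulled by an amount $M$ towards a prescribed set $A_0$.

**Lemma 3.8.** *Let $K$ be a non-singleton node, let $A_0$ meet $K$, and let $0\le M\le g_K(A_0)$. There is a non-singleton node $K'\subseteq K$ such that the center $c$ of $B_{K'}$ satisfies*

- *(i) $\delta(c,A)\le Y(K)+2g_K(A)+M$ for every $A$ that meets $K$;*
- *(ii) $\delta(c,A_0)\le Y(K)+2g_K(A_0)-M$.*

*Proof.* We use induction on $|K|$. Write $Y=Y(K)$ and $g=g_K$.

**Trying the center $x$.** Suppose that $A$ meets two children $K_i$ and $K_j$. We average (3) over $i$ and $j$, and use Lemma 3.5(b) and (1):
$$\delta(x,A)\le r+b_i+b_j+g_i(A)+g_j(A)\le Y+g(A).\tag{4}$$
If $K_i$ is the only child that $A$ meets, then $g(A)=g_i(A)+N_i$. In this case (3) and Lemma 3.5(b) give
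$$\delta(x,A)\le Y+2g(A)+b_i-2N_i.\tag{5}$$

Call a child $K_i$ *heavy* if at least one of the following holds:

- $b_i>2N_i+M$;
- $K_i$ is the only child that $A_0$ meets, and $b_i>2N_i-M$.

If no child is heavy, then $c=x$ works. Property (i) follows from (4) and (5). Property (ii) follows from (5), or from (4) together with $M\le g(A_0)$.

**Descending into a heavy child.** Now let $K_1$ be heavy, and write $N=N_1$. We first check that $K_1$ is not a singleton. If it were, then $b_1=0$, so the second condition would hold and give $M>2N$. But then also $M\le g(A_0)=g_1(A_0)+N=N$, a contradiction. So the induction hypothesis applies to $K_1$. This also settles the base case, in which all children are singletons.

For a facility $c$, define
$$\varphi(A)=\delta(c,A)-Y(K_1)-2g_1(A),\qquad\psi(A)=\delta(c,A)-Y-2g(A),$$
for sets $A$ that meet $K_1$ and $K$, respectively. We have to find $c$ with $\psi\le M$ everywhere and $\psi(A_0)\le-M$.

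Lemma 3.5(c) and $g(A)\ge g_1(A)$ give
$$\psi(A)\le\varphi(A)-N\qquad\text{if $A$ meets $K_1$.}\tag{6}$$
If $A$ misses $K_1$ and meets $K_i$, then (3) and Lemma 3.5(b)–(d) give
$$
\begin{aligned}
\delta(c,A)&\le\delta(c,B)+r+\delta(x,A)\\
&\le\varphi(B)+Y(K_1)+2(r+b_1+b_i)+2g_i(A)\\
&\le\varphi(B)+(Y-N)+2(Z_1+N)+2g_i(A).
\end{aligned}
$$
Since $g(A)\ge Z_1+g_i(A)$ by (1), we obtain
$$\psi(A)\le\varphi(B)+N\qquad\text{if $A$ misses $K_1$.}\tag{7}$$
It remains to choose the set and the amount with which we apply the induction hypothesis to $K_1$.

*Case 1: $A_0$ misses $K_1$.* Then $b_1>2N+M$, so we may use the set $B$ and the amount $N+M$. This gives $\varphi\le N+M$ and $\varphi(B)\le-N-M$. By (6), $\psi\le M$ on sets that meet $K_1$. By (7), $\psi\le-M$ on all other sets, including $A_0$.

*Case 2: $A_0$ meets $K_1$ and $M\le N$.* Both conditions for heaviness imply $b_1>2N-M\ge N-M$, so we may use the set $B$ and the amount $N-M$. This gives $\varphi\le N-M$ and $\varphi(B)\le M-N$. By (6), $\psi\le-M$ on sets that meet $K_1$, including $A_0$. By (7), $\psi\le M$ on all other sets.

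*Case 3: $A_0$ meets $K_1$ and $M>N$.* By (1), $g_1(A_0)\ge g(A_0)-N\ge M-N$, so we may use the set $A_0$ and the amount $M-N$. This gives $\varphi\le M-N$ and $\varphi(A_0)\le N-M$. By (6) and (7), $\psi\le M$ everywhere. By (6), $\psi(A_0)\le-M$. ∎

Take $A_0=K$ and $M=0$, and let $A$ range over the single points of $K$. Lemma 3.5(a) then gives the following bound.

**Corollary 3.9.** *For every non-singleton node $K$ there is a non-singleton node $K'\subseteq K$ such that all points of $K$ are within distance $3Y(K)$ of the center of $B_{K'}$. In particular, $\operatorname{rad}(K)\le3Y(K)$.*

### 3.5 Center-Dependent Lower Bounds and the Final Guarantees

Suppose that a facility $x$ may serve a cluster $C$ only if $|C|\ge L_x$, so that $\operatorname{rad}(C)$ is a minimum over these facilities. We double each $L_x$ when we apply Observation 2.3. As in [1, 7], we keep only the balls $B$ with $|B|\ge L_{x_B}$. All balls of $\mathcal B^*$ are kept, so Lemmas 3.1–3.4 still hold. It remains to find an admissible center for each cluster.

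**Lemma 3.10.** *For every $K\in\mathcal C$ there is a facility $c$ with $L_c\le|K|$ such that $\delta(c,p)\le3Y(K)$ for all $p\in K$.*

*Proof.* The cluster $K$ is valid, so it is not a singleton. Suppose first that $K$ is not created by the truncated merge. Then $B_{K'}\subseteq K'$ for every non-singleton node $K'\subseteq K$, and the center from Corollary 3.9 is admissible.

Now let $K$ be created by the truncated merge. Its children are valid and hence not singletons. Write $Y_i=Y(K_i)$, and order the children so that $Y_1\ge Y_2\ge\cdots$. Lemma 3.5(c) for $K$ and Lemma 3.5(d) for $K_2$ give
$$Y(K)\ge Y_1+Z_2+r\ge Y_1+Y_2+r.$$

Apply Lemma 3.8 to $K_1$ with $A_0=B$ and $M=\min\{b_1,Y_2\}$. The resulting center $c$ belongs to a ball contained in $K_1$, so it is admissible. Every point of $K_1$ is within distance $3Y_1+Y_2\le 3Y(K)$ of $c$. Moreover,
$$\delta(c,B)\le Y_1+2b_1-M\le3Y_1-Y_2.$$
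The last step uses $b_1\le Y_1$ if $M=Y_2$, and $b_1\le Y_2\le Y_1$ if $M=b_1$. For $p\in K_i$ with $i\ge2$, Corollary 3.7 now gives
$$\delta(c,p)\le\delta(c,B)+2r+\operatorname{diam}(K_i)\le3Y_1+3Y_2+2r\le3Y(K).\qquad∎$$

*Proof of Theorem 1.1.* Run Algorithm 1 for all $n^{O(1/\varepsilon)}$ guesses and return the cheapest solution. Consider the correct guess. Every $K\in\mathcal C$ is valid, so it is not a singleton. By Corollary 3.9 (or Lemma 3.10 if there are lower bounds) and Lemma 3.4,
$$\sum_{K\in\mathcal C}\operatorname{rad}(K)\le3(1+1/t)\,\mathrm{OPT}\le(3+\varepsilon)\,\mathrm{OPT}.\qquad∎$$

*Proof of Theorem 1.2.* Set $F=P$, run Algorithm 1 for all guesses, and return the solution with the smallest sum of diameters. For the correct guess, Corollary 3.7 and Lemma 3.4 give
$$\sum_{K\in\mathcal C}\operatorname{diam}(K)\le(4+\varepsilon)\,\mathrm{OPT}.\tag{8}$$
Here $\mathrm{OPT}$ is the optimal sum of radii. It is at most the optimal sum of diameters, because $\operatorname{rad}(C)\le\operatorname{diam}(C)$ when $F=P$. ∎

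## 4 Matroid Min-Sum of Radii

In this section we prove Theorem 1.3.

**Definition 4.1 (Matroid Min-Sum of Radii).** An instance consists of a metric space $(P,\delta)$, with $F=P$, and a matroid on $P$ of rank $k\ge1$, given by an independence oracle. A solution is an independent set $X$ together with an assignment of $P$ to $X$. Its cost is the sum, over $x\in X$, of the largest distance from $x$ to a point assigned to it (zero if there is none). If a mergeable constraint is given as well, every nonempty cluster must be valid.

### 4.1 Reduction from Set Cover

We use the following known result [12]. There is a constant $c_0>0$ such that it is NP-hard to approximate Set Cover with universe $U$ and $m$ sets within $c_0\ln(|U|+m)$.

**Lemma 4.2.** *For some constant $c>0$, it is NP-hard to approximate Matroid Min-Sum of Radii within $c\ln n$, even for partition matroids.*

*Proof.* Let $S_1,\dots,S_m$ be sets with union $U$. For each $j$, create a *gadget* consisting of a hub $h_j$ and a point $(j,u)$ for every $u\in S_j$. Distinct points are at distance $1$ if they are in the same gadget, and at distance $m$ otherwise. The partition matroid has one class containing all hubs, with budget $m$. For each $u\in U$ it also has the class $G_u=\{(j,u):u\in S_j\}$, with budget $|G_u|-1$.

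Let $J$ index a set cover. For $j\in J$, assign the whole gadget to $h_j$. For $j\notin J$, make every point of the gadget its own center. Each class $G_u$ contains a point that is not a center, so the centers are independent. The cost is $|J|$.

Conversely, consider any solution. If its cost is at least $m$, the cover consisting of all sets is no more expensive. Otherwise every point is assigned within its gadget. Let $J$ index the gadgets that contain a center of radius at least $1$, so that $|J|$ is at most the cost. For each $u$, some point $(j,u)$ is not a center, and then $j\in J$. Hence $J$ indexes a set cover.

The reduction thus preserves approximation ratios, and $n$ is polynomial in $|U|+m$. ∎

Centers with empty clusters cost nothing. So the lemma also holds for the fair-center variant of [10], in which every budget must be met exactly.

**Remark 4.3.** Call a partition feasible if one can pick a point from each part so that the picked points are independent. This property can be tested by matroid intersection, and it is preserved when two parts are merged. The proof above applies to it, with "is not a center" replaced by "does not form a singleton cluster". Hence, unless $\mathsf P=\mathsf{NP}$, Theorem 1.1 does not extend to constraints that are mergeable only as properties of the whole clustering.

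### 4.2 A Matching Approximation

Let $\rho$ be the rank function, and let $\mathrm{OPT}'$ be the optimal cost. Relaxing the matroid constraint to the bound $k$ can only decrease the optimum. So by (8) with $\varepsilon=1$, we can compute a partition $\mathcal P_0$ into at most $k$ valid sets whose diameters sum to at most $5\,\mathrm{OPT}'$. We coarsen it until its parts contain independent centers.

For a set $\mathcal A$ of balls, let $\mathcal P(\mathcal A)$ be the finest coarsening of $\mathcal P_0$ in which no ball of $\mathcal A$ crosses a part. For $W\subseteq P$, let $\kappa(\mathcal A,W)$ be the number of its parts that are contained in $W$. Define the *deficiency*
$$d(\mathcal A)=\max_{W\subseteq P}\big(\kappa(\mathcal A,W)-\rho(W)\big).$$
By the matroid intersection theorem (see [23]), the largest independent set with at most one point in each part has size $|\mathcal P(\mathcal A)|-d(\mathcal A)$, and it can be found in polynomial time. In particular, $d(\mathcal A)=0$ exactly if we can pick independent centers, one from each part.

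**Lemma 4.4.** *The function $d$ is non-increasing and supermodular.*

*Proof.* Consider the graph on $P\cup\{o\}$ that has a clique on each part of $\mathcal P_0$, a clique on each ball of $\mathcal A$, and an edge from $o$ to each point outside $W$. Call its edge set $H(\mathcal A,W)$. The graph has $\kappa(\mathcal A,W)+1$ components. The number of components of a graph is a non-increasing and supermodular function of its edge set. It follows that $d$ is non-increasing.

Let $W_1$ and $W_2$ attain the maximum for $\mathcal A_1$ and $\mathcal A_2$, and let $H_i=H(\mathcal A_i,W_i)$. Then
$$H(\mathcal A_1\cup\mathcal A_2,\,W_1\cap W_2)=H_1\cup H_2,\qquad H(\mathcal A_1\cap\mathcal A_2,\,W_1\cup W_2)\subseteq H_1\cap H_2.$$
Therefore
$$\kappa(\mathcal A_1\cup\mathcal A_2,W_1\cap W_2)+\kappa(\mathcal A_1\cap\mathcal A_2,W_1\cup W_2)\ge\kappa(\mathcal A_1,W_1)+\kappa(\mathcal A_2,W_2).$$
Subtracting $\rho(W_1\cap W_2)+\rho(W_1\cup W_2)\le\rho(W_1)+\rho(W_2)$ gives
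$$d(\mathcal A_1\cup\mathcal A_2)+d(\mathcal A_1\cap\mathcal A_2)\ge d(\mathcal A_1)+d(\mathcal A_2).\qquad∎$$

We use Wolsey's theorem [24] in the following form. Let $f$ be a non-decreasing, integer-valued submodular function with $f(\emptyset)=0$ and maximum value at most $k$, on a ground set with nonnegative costs. The greedy algorithm finds a set that attains the maximum value and costs at most $1+\ln k$ times as much as the cheapest such set.

*Proof of Theorem 1.3.* The hardness claim is Lemma 4.2.

For the algorithm, let $\mathcal A^*$ be the balls of an optimal solution. They cover $P$, so each part of $\mathcal P(\mathcal A^*)$ contains one of them, and with it its center. Hence $d(\mathcal A^*)=0$. Also $d(\emptyset)\le|\mathcal P_0|\le k$. By Lemma 4.4, Wolsey's theorem applies to $f=d(\emptyset)-d$. It yields a set $\mathcal A$ of balls with $d(\mathcal A)=0$ and $r(\mathcal A)\le(1+\ln k)\,\mathrm{OPT}'$.

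Return the partition $\mathcal P(\mathcal A)$ with independent centers, one from each part. Its parts are valid by mergeability. Any two points of a part are joined by a chain of distinct sets from $\mathcal P_0\cup\mathcal A$, all inside that part, in which consecutive sets intersect. The total cost is therefore at most
$$\sum_{S\in\mathcal P_0}\operatorname{diam}(S)+2r(\mathcal A)\le(7+2\ln k)\,\mathrm{OPT}'.\qquad∎$$

## References

[1] S. Ahmadian and C. Swamy. Approximation algorithms for clustering problems with lower bounds and outliers. ICALP 2016.

[2] A. Arutyunova and M. Schmidt. Achieving anonymity via weak lower bound constraints for $k$-median and $k$-means. STACS 2021.

[3] S. Bagheri Nezhad, S. Bandyapadhyay and T. Chen. Polynomial-time constant-approximation for fair sum-of-radii clustering. ESA 2025. arXiv:2504.14683.

[4] S. Bandyapadhyay and T. Chen. Improved FPT approximation for sum of radii clustering with mergeable constraints. APPROX 2025.

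[5] S. Bera, D. Chakrabarty, N. Flores and M. Negahbani. Fair algorithms for clustering. NeurIPS 2019.

[6] I. Bercea, M. Groß, S. Khuller, A. Kumar, C. Rösner, D. Schmidt and M. Schmidt. On the cost of essentially fair clusterings. APPROX 2019.

[7] M. Buchem, K. Ettmayr, H. Rosado and A. Wiese. A $(3+\varepsilon)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. SODA 2024.

[8] L. Carta, L. Drexler, A. Hennes, C. Rösner and M. Schmidt. FPT approximations for fair $k$-min-sum-radii. ISAAC 2024.

[9] M. Charikar and R. Panigrahy. Clustering to minimize the sum of cluster diameters. J. Comput. Syst. Sci., 2004.

[10] X. Chen, D. Xu, Y. Xu and Y. Zhang. Parameterized approximation algorithms for sum of radii clustering and variants. AAAI 2024.

[11] F. Chierichetti, R. Kumar, S. Lattanzi and S. Vassilvitskii. Fair clustering through fairlets. NeurIPS 2017.

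[12] I. Dinur and D. Steurer. Analytical approach to parallel repetition. STOC 2014.

[13] S. Doddi, M. Marathe, S. S. Ravi, D. Taylor and P. Widmayer. Approximation algorithms for clustering to minimize the sum of diameters. Nordic J. Comput., 2000.

[14] L. Drexler, A. Hennes, A. Lahiri, M. Schmidt and J. Wargalla. Approximating fair $k$-min-sum-radii in Euclidean space. WAOA 2023.

[15] Z. Friggstad and M. Jamshidian. Improved polynomial-time approximations for clustering with minimum sum of radii or diameters. ESA 2022.

[16] A. Gadekar. On the parameterized approximability of (mergeable) sum of radii clustering. arXiv:2605.06398, 2026.

[17] M. Gibson, G. Kanade, E. Krohn, I. Pirwani and K. Varadarajan. On metric clustering to minimize the sum of radii. Algorithmica, 2010.

[18] M. Goemans and D. Williamson. A general approximation technique for constrained forest problems. SIAM J. Comput., 1995.

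[19] F. Grandoni, A. Gupta and J. Yadav. FPT approximation schemes for min-sum radii and min-sum diameters clustering. arXiv:2605.10895, 2026.

[20] M. Herold, E. Kipouridis and J. Spoerhase. Clustering to minimize cluster-aware norm objectives. arXiv:2410.24104, 2024.

[21] T. Inamdar and K. Varadarajan. Capacitated sum-of-radii clustering: An FPT approximation. ESA 2020.

[22] Z. Nutov and A. Vaknin. Approximation and parameterized algorithms for covering disjointness-compliable set families. arXiv:2512.20180, 2025.

[23] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.

[24] L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. Combinatorica, 1982.

[25] J. Zhao and M. Xiao. A local-to-global approximation framework for covering disjointness-compliable set families. arXiv:2611.29237, 2026.
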